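\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\tl}{\mathrel{\triangleleft}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}}

\title{A Datalog Hammer for All First-Order Conjectures\\ Modulo Gap and Packing Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sorted Datalog hammer of Bromberger et al.\ rests on a covering theorem. For Horn Bernays-Sch\"onfinkel clauses whose real and integer constraints reduce to variable bounds, finitely many test points decide satisfiability and all positive conjectures with one quantifier block.

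We prove a covering theorem for arbitrary first-order conjectures about the least model, with unrestricted linear arithmetic in the conjecture. The clauses may contain gap constraints $x+c\le y$ with $c\ge0$ and packing constraints $\sum_i a_ix_i\le c$ with all $a_i>0$. The result reaches the limit of decidability: for every set of linear inequalities that includes the bounds and $x<y$, either satisfiability is already undecidable, or covering test points can be computed for every conjecture. The resulting hammer has optimal complexity. In particular, entailment of positive conjectures with arbitrary quantifier alternation is 3-EXPTIME-complete, and EXPTIME-complete if all inequalities are difference constraints.
\end{abstract}

\section{Introduction}

A supervisor is a rule set that checks the outputs of safety-critical software. Bromberger et al.~\cite{hammer,sorted} model supervisors by Horn Bernays-Sch\"onfinkel clauses modulo linear arithmetic, HBS(LA), and verify them by a translation into Datalog, called a \emph{Datalog hammer}. The main theorem of~\cite{sorted} says that a finite set of test points \emph{covers} a clause set, a conjecture $\exists\bar x.Q(\bar x)$, and a conjecture $\forall\bar x.Q(\bar x)$.

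That theorem has two restrictions. After variables with finitely many derivable values have been instantiated, each inequality must be a bound on a single variable. So a rule cannot compare two sensor values or limit their sum. Moreover, a conjecture has only one quantifier block. Inner existential quantifiers can be moved into the clauses, but inner universal quantifiers cannot.

We improve the theorem in three steps. First, we compute covering test points for every first-order conjecture over clauses with gap, packing and periodicity constraints (Theorem~\ref{thm:cover}). Second, we show that this fragment, up to two changes of variables, accounts for every decidable set of linear inequalities that contains the bounds and $x<y$ (Theorem~\ref{thm:dichotomy}). Third, we obtain a hammer of optimal complexity (Theorems~\ref{thm:hammer} and~\ref{thm:hard}).

The main observation is that the least model is described by inequalities $\ell\ge d$ whose thresholds $d$ may be huge, but are never very negative. Both quantifiers preserve this one-sided bound, and the number of test points needed for the quantifiers depends only on that side. This is why positive conjectures have elementary complexity, whatever the arities and the number of alternations.

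\myparagraph{Related Work:}
Satisfiability is decidable for Bernays-Sch\"onfinkel clauses with certain comparisons between variables~\cite{hvw,voigt}, and with real difference constraints guarded by bounds~\cite{voigt}. These results do not treat alternating conjectures.

The closest work comes from constraint databases. Revesz computes closed forms for Datalog with integer gap constraints~\cite{rev93} and, separately, for inequalities with coefficients of one sign together with opposite bounds~\cite{rev98}. Toman and Chomicki treat periodicity constraints~\cite{toman}. Such closed forms already make first-order queries decidable in those fragments. Grohe and Schwandtner prove that nonemptiness for Datalog on linear orders is EXPTIME-complete~\cite{gs}, and safe stratified negation over the integer order has non-elementary complexity~\cite{rev95}. Bromberger, Leutgeb and Weidenbach evaluate formulas in the least model of a clause set, provided that a finite saturation is given~\cite{blw}. Our contribution is the combined fragment over mixed sorts, its maximality, and test points with exact complexity bounds for all conjectures.

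Several of our tools are borrowed. Separating integer and fractional parts is standard for timed automata~\cite{ad} and mixed arithmetic~\cite{weis}. The induction over scales in Lemma~\ref{lem:closed} follows Rackoff~\cite{rackoff}. Lemmas~\ref{lem:qe} and~\ref{lem:fibre} are one-sided versions of classical arguments for Presburger arithmetic~\cite{cooper,fr}. Bounding constants on one side only is familiar from gap-order systems~\cite{mt}.

Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:hammer} constructs the hammer, and Section~\ref{sec:limits} determines its limits. Section~\ref{sec:concl} concludes. All proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}

\myparagraph{Horn Clauses with Linear Arithmetic:}
As in~\cite{sorted}, variables range over $\R$, over $\Z$, or over finite sorts of constants. A clause is written $\Lambda\parallel\Delta\to P(\bar x)$ or $\Lambda\parallel\Delta\to\bot$, where the constraint $\Lambda$ is a conjunction of arithmetic atoms and the body $\Delta$ is a conjunction of free atoms. Clause sets are finite and \emph{pure}: their only arithmetic constants are rationals, written in binary.

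We read $\bot$ as a nullary predicate $\op{Goal}$. A clause set $N$ then has a least model $\M$, consisting of the derivable facts. The original set is satisfiable iff $\op{Goal}\notin\M$. For $C\subseteq\R$, the set $\op{gnd}_C(N)$ consists of the well-sorted ground instances whose arithmetic variables take values in $C$.

\myparagraph{Gap and Packing Constraints:}
The symbol $\tl$ stands for $\le$ or $<$. We identify inequalities that differ by rearrangement or by a positive factor.

\begin{definition}
A clause set is in HBS(GP) if each of its arithmetic atoms is
\begin{itemize}
\item a \emph{bound} $x\tl c$ or $c\tl x$,
\item a \emph{gap atom} $x+c\tl y$ with $c\ge0$,
\item a \emph{packing atom} $a_1x_1+\dots+a_kx_k\tl c$ with all $a_i>0$, or
\item a \emph{periodicity atom} $x\in c+d\Z$ with $d>0$.
\end{itemize}
\end{definition}

We also allow $x=c$, $x=y$, $x\ne c$ and $x\ne y$. The equations are conjunctions of such atoms, and $\ne$ is a binary predicate defined by two clauses. An integer variable is treated as a real variable with the atom $x\in\Z$.

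Following~\cite{sorted}, some argument positions may come with a finite set of constants of $N$ that contains all values derivable there. Instantiating the variables at these positions in all ways and simplifying gives a set $\op{agnd}(N)$ with the same least model. We call $N$ \emph{approximately grounded}, or HBS(GP)A, if $\op{agnd}(N)$ is in HBS(GP). This class contains the input logic HBS(SLA)PA of~\cite{sorted}.

\myparagraph{Conjectures:}
A \emph{conjecture} is any first-order sentence built from free atoms, linear inequalities and periodicity atoms. We write it as $\phi=\mathcal Q_1x_1\ldots\mathcal Q_qx_q.\psi$ with $q\ge1$, where $\psi$ is quantifier-free and in negation normal form. Quantifiers over finite sorts are finite conjunctions and disjunctions, and we suppress them in the notation.

A conjecture is \emph{positive} if no free atom is negated. Positive sentences stay true when predicates grow, so for them
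\[ N\models\phi\quad\text{iff}\quad\M\models\op{Goal}\lor\phi. \]
For other conjectures, entailment includes first-order validity and is undecidable even for $N=\emptyset$. We therefore study the question $\M\models\phi$, which contains positive entailment as a special case.

\begin{example}
A hybrid drive splits a torque demand between an engine ($x$) and a motor ($y$). They share a cooling budget, and raising the engine torque takes time:
\begin{align*}
0\le x\le200,\ 0\le y,\ x+2y\le400&\parallel{}\to\op{Safe}(x,y),\\
0\le t&\parallel\op{Safe}(0,y)\to\op{Ready}(t,0,y),\\
t+5\le t',\ x<x'&\parallel\op{Ready}(t,x,y),\op{Safe}(x',y')\to\op{Ready}(t',x',y').
\end{align*}
This set is in HBS(GP) but not in HBS(SLA)PA. It entails the positive conjecture
$\forall d\,\exists x\,\exists y.\ d<0\lor d>300\lor(x+y=d\land\op{Ready}(5,x,y))$.
\end{example}

\myparagraph{Covering Clause Sets and Conjectures:}
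With alternating quantifiers, each quantifier needs its own test points.

\begin{definition}
Let $B_1\subseteq\dots\subseteq B_q\subseteq C$ be finite sets of rationals, and let $\phi^B$ be $\phi$ with each $x_i$ restricted to $B_i$. These sets \emph{cover} $N$ and $\phi$ if
\begin{itemize}
\item[(C1)] $\M\models\phi$ iff $\M\models\phi^B$, and
\item[(C2)] every fact of $\M$ whose numbers lie in $B_q$ is derivable from $\op{gnd}_C(N)$.
\end{itemize}
\end{definition}

This includes the three covering properties of~\cite{sorted}. Condition (C2) for $\op{Goal}$ makes $\op{gnd}_C(N)$ equisatisfiable with $N$. For $\exists\bar x.Q(\bar x)$ and $\forall\bar x.Q(\bar x)$, copy $Q$ so that it occurs in no body, and use $B_i$ at its $i$th position and $C$ at all other positions.

Let $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. We call $(N,\phi)$ a \emph{difference input} if all inequalities of $\op{agnd}(N)$ and $\phi$ are bounds or have the form $x-y\tl c$. Let $m$ bound the number of arithmetic arguments of the predicates that occur negated in $\phi$, with $m=0$ for positive conjectures. Put
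\[
e=m+1\ \text{ for difference inputs},\qquad e=\max(3,m+1)\ \text{ in general}.
\]
Polynomials written $\poly$ may depend on $m$.

\section{The First-Order Datalog Hammer}\label{sec:hammer}

We first normalize the input. Replace $N$ by $\op{agnd}(N)$, and abstract arithmetic terms out of free atoms. Then scale and translate all variables by one common increasing affine map, so that all constants become integers and all lower bounds in $N$ become nonnegative. Clear the denominators of coefficients. A lower bound in $N$ is now a gap atom $0+c\tl y$, and an upper bound is a packing atom. At the end, the test points are mapped back.

Let $n\ge2$, linear in the size of the original input, bound the numbers of predicates, finite-sort constants, arguments, quantifiers, variables per clause, and atoms per clause. Let $K\ge2$ be a multiple of all periods $d$ that also bounds, for each inequality of $N$ and $\phi$, the absolute value of its constant and the sum of the absolute values of its coefficients. Both $K$ and the number of clauses are at most $2^{\poly(n)}$.

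The \emph{cell} of a real $x$ is $\fl x$, and its \emph{fraction} is $\fr x=x-\fl x$. A \emph{form} is a homogeneous linear function with integer coefficients. For difference inputs, only $0$, $\pm X_i$ and $X_i-X_j$ count as forms. A form is \emph{short} if the absolute values of its coefficients sum to at most $K$.

\subsubsection*{Moving Derivations}

Fix $\bar a\in\R^k$ and an integer $T\ge K$. With $a_0=0$, let
\[ S=\{\fl{a_i}+o\mid 0\le i\le k,\ o\in\{0,\dots,2T\}\},\qquad F=\{\fr{a_i}\mid0\le i\le k\}. \]
Two tuples have the same \emph{type} if they agree on their finite-sort entries, on the residues of their cells modulo $K$, on all comparisons ($<,=,>$) among their cells and the elements of $S$, and on all comparisons among their fractions and the elements of $F$. The type of a fact also records its predicate.

Let $\M^\sim_0=\emptyset$. Let $\M^\sim_{j+1}$ consist of all facts that have the type of the head of a ground clause instance with true constraint and with body in $\M^\sim_j$. The union $\M^\sim$ of this increasing sequence contains $\M$. Put
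\[ D=(n(k+1)T)^{5n},\quad V=n^{D+1},\quad L=2T+2K(V+1),\quad\Phi=\Phi(k,T)=K(L+2). \]

\begin{definition}
A tuple $\bar b\in\R^k$ \emph{dominates} $\bar a$ \emph{at level} $T$ if, for all $i$ and all short forms $\ell$,
\begin{itemize}
\item[(D1)] $\fl{b_i}\equiv\fl{a_i}\pmod K$, and $\ell(\fr{\bar b})$ compares with every integer as $\ell(\fr{\bar a})$ does;
\item[(D2)] $-K\le\ell(\fl{\bar a})\le T$ implies $\ell(\fl{\bar b})\ge\ell(\fl{\bar a})$;
\item[(D3)] $\ell(\fl{\bar a})>T$ implies $\ell(\fl{\bar b})\ge\Phi$.
\end{itemize}
\end{definition}

For such a tuple let $b_0=0$ and $R=\Phi+K\max_i|\fl{b_i}|$. Choose $\varepsilon>0$ such that $KV\varepsilon$ is smaller than every positive number $c-\ell(\fr{\bar b})$ with $c\in\Z$ and $\ell$ short. If $\bar b$ has common denominator $d$, we take $\varepsilon=1/(dK(V+1))$. For $v\le V$, let $C(v)$ be the set of all numbers $z+o+\fr{b_j}+\rho\varepsilon$, where $z\in\{-R,\fl{b_0},\dots,\fl{b_k}\}$ and $o,j,\rho$ are integers with
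\[ 0\le o<2T+2K(v+1),\qquad0\le j\le k,\qquad0\le\rho\le v. \]

\begin{lemma}\label{lem:transfer}
Let $\bar b$ dominate $\bar a$ at level $T$. If a fact whose numbers are entries of $\bar a$ lies in $\M^\sim$, then the corresponding fact over $\bar b$ is derivable from $\op{gnd}_{C(V)}(N)$.
\end{lemma}

\subsubsection*{One-Sided Descriptions}

An \emph{$(A,\mu)$-set} is a finite union of finite intersections of conditions
\[ \ell(\fr{\bar x})\tl c,\qquad\fl{x_i}\equiv c\pmod\mu,\qquad\ell(\fl{\bar x})\ge d, \]
where $c,d\in\Z$ and $\ell$ is a form with coefficients in $[-A,A]$. We call the numbers $d$ its \emph{thresholds}. Its complement is an $(A,\mu)$-set with thresholds $1-d$.

Let $A_0=1$ for difference inputs and $A_0=K$ otherwise. Define $T_0=K$ and $T_{j+1}=nK^n\Phi(n,T_j)$.

\begin{lemma}\label{lem:closed}
Let $P$ have $k$ arithmetic arguments, and fix its other arguments. Then $P^\M$ is an $(A_0,K)$-set with short forms and with thresholds in $[-K,T_k]$.
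\end{lemma}

\begin{lemma}\label{lem:qe}
Let $X$ be an $(A,\mu)$-set with thresholds at least $-t$, where $t\ge1$. Quantifying its last variable, existentially or universally, gives an $(A',\mu')$-set with thresholds at least $-t'$, where
\[ A'=2A^2,\qquad\mu'=A!\,\mu,\qquad t'=2A(t+1)+A^2\mu. \]
For difference inputs we may, and do, keep $A'=A=1$.
\end{lemma}

\subsubsection*{Selecting Test Points}

Let $(A,\mu,t)$ result from $(A_0,K,2T_m)$ by $q$ applications of the update in Lemma~\ref{lem:qe}. For a positive integer $H$, put
\[ E=2\cdot A!,\qquad G=(qA+1)E,\qquad W_i=G^i(t+\mu),\qquad H_i=E^{q-i}H, \]
\[ B_i=\{\,jH_i+u+f/E^i\mid j,u,f\in\Z,\ |j|\le G^i,\ |u|\le W_i,\ 0\le f<E^i\,\}. \]
These sets increase with $i$. They consist of clusters whose spacing is controlled by $H$.

Let $\bar b(H)$ list $B_q$ in a fixed order of the triples $(j,u,f)$. Its length $k$ does not depend on $H$. Put $T=K(W_q+2)$, and call $H$ \emph{admissible} if $K$ divides $H$ and $H\ge\Phi(k,T)+T$. We use the least admissible $H$, take $\bar a=\bar b=\bar b(H)$, and set $C=C(V)$.

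\begin{theorem}\label{thm:cover}
For every HBS(GP)A clause set $N$ and every conjecture $\phi$, the computable sets $B_1,\dots,B_q,C$ cover $N$ and $\phi$. They satisfy $|B_q|\le\exp_e(\poly(n))$ and $|C|\le\exp_{e+1}(\poly(n))$.
\end{theorem}

\subsubsection*{From Test Points to a Datalog Hammer}

Grounding over $C$ would waste one exponential. The hammer uses the smaller set $C(n)$ and consists of three parts.
\begin{enumerate}
\item As in~\cite{sorted}, it keeps the clauses, restricts their arithmetic variables to $C(n)$, and replaces each arithmetic atom by a table of its solutions.
\item For each predicate $P$, it adds $P(\bar x),\op{Same}_P(\bar x,\bar y)\to P(\bar y)$. The table $\op{Same}_P$ lists the pairs of tuples over $C(n)$ that have the same type.
\item It expands $\phi^B$ into conjunctions and disjunctions of ground literals and evaluates these by ground rules.
\end{enumerate}
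For positive $\phi$ the result is plain Datalog. Otherwise the third part negates facts computed by the first two.

\begin{theorem}\label{thm:hammer}
The hammer derives its query iff $\M\models\phi$. It can be constructed and evaluated in time $\exp_e(\poly(n))$.
\end{theorem}

Having arbitrary conjectures also lets us drop two other assumptions of~\cite{sorted}: purity, and that an approximation of the derivable values finds the grounding.

\begin{corollary}\label{cor:more}
(a) Allow free arithmetic constants $\bar d$ in place of variables in an HBS(GP) clause set $N$ and in a positive conjecture $\phi$. Given also any formula $\omega(\bar d)$ of linear arithmetic, $N\cup\{\omega\}\models\phi$ is decidable in 3-EXPTIME.

(b) Covers are computable for all conjectures and all HBS(LA) clause sets that have the same least model as some finite HBS(GP) set of partial instances of their clauses.
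\end{corollary}

\section{Limits of the Hammer}\label{sec:limits}

For a set $\Gamma$ of linear inequalities, let HBS($\Gamma$) consist of the clause sets whose arithmetic atoms are members of $\Gamma$ applied to real or integer variables. A \emph{dual packing atom} is $c\tl\sum_ia_ix_i$ with all $a_i>0$.

\begin{theorem}\label{thm:dichotomy}
Let $\Gamma$ contain all bounds and $x<y$. Suppose that the members of $\Gamma$ other than bounds and gap atoms satisfy one of the following:
\begin{itemize}
\item[(i)] they are all packing atoms;
\item[(ii)] they are all dual packing atoms;
\item[(iii)] for some $\theta\in\R$, each is $x+y\tl c$ with $c\le\theta$ or $c\tl x+y$ with $c\ge\theta$.
\end{itemize}
Then covers are computable for all HBS($\Gamma$) clause sets and all conjectures. In every other case, satisfiability of HBS($\Gamma$) is undecidable, so no computable test-point scheme covers even the clause sets.
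\end{theorem}

\begin{theorem}\label{thm:hard}
For each fixed $m$, deciding $\M\models\phi$ for HBS(GP)A is $e$-EXPTIME-complete, both for difference inputs and in general. In particular, entailment of positive conjectures is 3-EXPTIME-complete, and EXPTIME-complete for difference inputs.
\end{theorem}

\section{Conclusion}\label{sec:concl}

Once clauses may compare variables, a set of linear inequalities either admits no hammer at all or admits one for every first-order conjecture. Our bounds concern the worst case, and we have not implemented the construction. On the inputs that it accepts, the scheme of~\cite{sorted} uses far fewer test points.

We have proved optimality for the complexity class of the hammer, but not for the size of $C$. Also, Theorem~\ref{thm:dichotomy} classifies inequalities that may be used freely. It does not treat general disequations, or inequalities that are allowed only under guards as in~\cite{voigt}.

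\begin{thebibliography}{99}\small
\bibitem{ad} R.~Alur, D.~Dill. A theory of timed automata. \emph{Theor.\ Comput.\ Sci.} 126, 1994.
\bibitem{hammer} M.~Bromberger, I.~Dragoste, R.~Faqeh, C.~Fetzer, M.~Kr\"otzsch, C.~Weidenbach. A Datalog hammer for supervisor verification conditions modulo simple linear arithmetic. FroCoS 2021. arXiv:2107.03189.
\bibitem{sorted} M.~Bromberger, I.~Dragoste, R.~Faqeh, C.~Fetzer, L.~Gonz\'alez, M.~Kr\"otzsch, M.~Marx, H.~K.~Murali, C.~Weidenbach. A sorted Datalog hammer for supervisor verification conditions modulo simple linear arithmetic. TACAS 2022. arXiv:2201.09769.
\bibitem{blw} M.~Bromberger, L.~Leutgeb, C.~Weidenbach. Symbolic model construction for saturated constrained Horn clauses. arXiv:2305.05064, 2023.
\bibitem{cooper} D.~C.~Cooper. Theorem proving in arithmetic without multiplication. \emph{Machine Intelligence} 7, 1972.
\bibitem{degv} E.~Dantsin, T.~Eiter, G.~Gottlob, A.~Voronkov. Complexity and expressive power of logic programming. \emph{ACM Comput.\ Surv.} 33, 2001.
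\bibitem{fr} J.~Ferrante, C.~Rackoff. \emph{The Computational Complexity of Logical Theories}. Springer, 1979.
\bibitem{fischer} M.~J.~Fischer, M.~O.~Rabin. Super-exponential complexity of Presburger arithmetic. \emph{SIAM-AMS Proc.} 7, 1974.
\bibitem{gs} M.~Grohe, G.~Schwandtner. The complexity of Datalog on linear orders. \emph{Log.\ Methods Comput.\ Sci.} 5(1:4), 2009.
\bibitem{hvw} M.~Horbach, M.~Voigt, C.~Weidenbach. On the combination of the Bernays-Sch\"onfinkel-Ramsey fragment with simple linear integer arithmetic. CADE 2017.
\bibitem{mt} R.~Mayr, P.~Totzke. Branching-time model checking gap-order constraint systems. arXiv:1307.4207.
\bibitem{minsky} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{nair} M.~Nair. On Chebyshev-type inequalities for primes. \emph{Amer.\ Math.\ Monthly} 89, 1982.
\bibitem{rackoff} C.~Rackoff. The covering and boundedness problems for vector addition systems. \emph{Theor.\ Comput.\ Sci.} 6, 1978.
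\bibitem{rev93} P.~Z.~Revesz. A closed-form evaluation for Datalog queries with integer (gap)-order constraints. \emph{Theor.\ Comput.\ Sci.} 116, 1993.
\bibitem{rev95} P.~Z.~Revesz. Safe stratified Datalog with integer order programs. CP 1995.
\bibitem{rev98} P.~Z.~Revesz. Safe Datalog queries with linear constraints. CP 1998.
\bibitem{toman} D.~Toman, J.~Chomicki. Datalog with integer periodicity constraints. \emph{J.\ Log.\ Program.} 35, 1998.
\bibitem{voigt} M.~Voigt. The Bernays-Sch\"onfinkel-Ramsey fragment with bounded difference constraints over the reals is decidable. FroCoS 2017. arXiv:1706.08504.
\bibitem{weis} V.~Weispfenning. Mixed real-integer linear quantifier elimination. ISSAC 1999.
\end{thebibliography}

\section{Appendix}

\subsection{Proofs and Auxiliary Lemmas}

\subsubsection*{Auxiliary Lemma for the Proof of Lemma~\ref{lem:transfer}}

Colour $\Q$ with the residues modulo $K$ so that each integer gets its own residue and each colour is dense. A \emph{virtual point} is a pair $(u,r)\in\Q\times[0,1)$, with cell $u$ and fraction $r$. We identify a real $x$ with $(\fl x,\fr x)$. Types extend to virtual points, with colours in place of residues. Density gives the \emph{extension property}: if two virtual tuples have the same type, then every extension of the first has the type of some extension of the second.

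\begin{lemma}\label{lem:place}
Let $\bar b$ dominate $\bar a$ at level $T$, and let $X$ be a set of at most $v\le V$ virtual points. There is a map $\pi:X\to C(v)$ with the following properties.
\begin{itemize}
\item[(a)] $\pi(a_i)=b_i$ whenever $a_i\in X$.
\item[(b)] If an assignment into $X$ has the type of a real solution of a constraint of $N$, then its image under $\pi$ is a solution.
\item[(c)] If $\bar b=\bar a$ and $X\subseteq\R$, then $\pi$ preserves types.
\end{itemize}
\end{lemma}

\begin{proof}
In forms, read the variable $X_0$ as $0$. We define $\pi(u,r)=h(u)+g(r)$. Let $\rho(u),\rho(r)\in\{1,\dots,v\}$ be the ranks of $u$ among the cells of $X$ and of $r$ among its fractions, in increasing order.

The \emph{anchor} of $u$ is the largest $\fl{a_i}\le u$, and its \emph{base} is the corresponding $\fl{b_i}$. This is well defined by (D2) for the forms $\pm(X_i-X_j)$. If $u$ has no anchor, its base is $-R$. Let $h(u)$ be the base plus an \emph{offset}. For $u\in S$, the offset is $u$ minus its anchor, which lies in $[0,2T]$. For $u\notin S$, it is the integer in
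\[ [\,2T+2K\rho(u),\ 2T+2K\rho(u)+K\,) \]
that gives $h(u)$ the colour of $u$. By (D1), $h$ preserves colours on $S$ too.

Let $\fr{a_j}$ be the largest element of $F$ that is at most $r$. Put $g(r)=\fr{b_j}$ if $r\in F$, and $g(r)=\fr{b_j}+\rho(r)\varepsilon$ otherwise. By (D1) and the choice of $\varepsilon$, the map $g$ is well defined and strictly increasing, with values in $[0,1)$.

So $\pi$ maps into $C(v)$, each value exceeds its base by less than $L$, and (a) holds. The same formulas send $0$ to $0$, so the constant $0$ in a gap atom can be treated like a variable.

For (b), let $\sigma$ be the real solution. The virtual cell and the real cell of a variable have the same anchor, and they are equal if either lies in $S$. The analogous statement holds for fractions and $F$. We check each kind of atom.

\emph{Periodicity atoms} are preserved because $h$ preserves colours and $g(0)=0$.

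\emph{Gap atoms} $x+c\tl y$. Let $u\le w$ be the virtual cells of $x,y$, and let $z\le z'$ be their real cells. Since $g$ preserves the order of fractions and $c\le K$ is an integer, it suffices to show
\[ h(w)-h(u)\ge\min(z'-z,\,K+1). \]
This is clear for $u=w$, so let $u<w$. If the anchors differ by more than $T$, or only $u$ has no anchor, then the bases differ by at least $\Phi$, and $h(w)-h(u)\ge\Phi-L\ge K+1$. Otherwise the base of $w$ is at least that of $u$, by (D2) or because both are $-R$. If $w\notin S$, the offset of $w$ exceeds that of $u$ by at least $K+1$. If $w\in S$, all integers from the anchor of $u$ up to $w$ lie in $S$. Hence $u=z$ and $w=z'$, and (D2) gives $h(w)-h(u)\ge w-u$.

\emph{Packing atoms} $\sum_p\alpha_px_p\tl c$. Let $(u_p,r_p)$ be the virtual value of $x_p$. If the $\alpha$-weighted sum of the bases is at most $-\Phi$, then the image of the left side is at most $-\Phi+KL=-2K<c$, and we are done. By the choice of $R$, this happens whenever some $u_p$ has no anchor.

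So let $u_p$ have anchor $\fl{a_{i(p)}}$, and consider the short form $\ell=-\sum_p\alpha_pX_{i(p)}$. Since $\sigma$ is a solution,
\[ 0\le\sum_p\alpha_p\bigl(\fl{x_p\sigma}-\fl{a_{i(p)}}\bigr)\le c+\ell(\fl{\bar a}). \]
Thus $\ell(\fl{\bar a})\ge-K$. If $\ell(\fl{\bar a})>T$, then (D3) puts us in the case just treated. Otherwise the displayed sum is at most $2T$, so every $u_p$ lies in $S$. Then (D2) gives $\sum_p\alpha_ph(u_p)\le\sum_p\alpha_pu_p$.

Let $c'=c-\sum_p\alpha_pu_p\in\Z$. We know $\sum_p\alpha_p\fr{x_p\sigma}\tl c'$, and it remains to show $\sum_p\alpha_pg(r_p)\tl c'$. Let $\fr{a_{j(p)}}$ be the largest element of $F$ that is at most $r_p$, and put $\ell'=\sum_p\alpha_pX_{j(p)}$. If all $r_p$ lie in $F$, apply (D1) to $\ell'$. Otherwise $\ell'(\fr{\bar a})<c'$, so $\ell'(\fr{\bar b})<c'$ by (D1). Therefore
$\sum_p\alpha_pg(r_p)\le\ell'(\fr{\bar b})+KV\varepsilon<c'$.

For (c), note that $h$ fixes $S$. Let $u\notin S$ be an integer with anchor $z$. Then $u>z+2T$, so by (D3) the next anchor, if there is one, is at least $z+\Phi$. Since $z+2T<h(u)<z+L$, the numbers $u$ and $h(u)$ lie in the same component of $\R\setminus S$. If $u$ has no anchor, both lie below $S$. Within a component, the ranks preserve the order. Likewise $g$ fixes $F$, is increasing, and keeps each other fraction in its component of $[0,1)\setminus F$.
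\end{proof}

\subsubsection*{Proof of Lemma~\ref{lem:transfer}}

\begin{proof}
A type is determined by giving, for each entry, either a finite-sort constant, or a colour, two ranks, and its positions relative to $S$ and $F$. That makes at most $n+Kn^2(2|S|+1)\cdot2|F|\le(n(k+1)T)^4$ choices per entry. So there are at most $D$ types of facts, and $\M^\sim=\M^\sim_D$.

Call an assignment of virtual points to the variables of a clause a \emph{good instance} if it has the type of a real instance with true constraint. We claim that every virtual fact with the type of a fact in $\M^\sim_j$ has a derivation tree of good instances with at most $j$ levels. Indeed, it has the type of the head of a real instance with true constraint and body in $\M^\sim_{j-1}$. The extension property gives a virtual instance of the same type that has the given fact as its head. The induction hypothesis applies to its body atoms.

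The fact in the lemma thus has a tree of at most $n^D$ good instances, which contain at most $V$ virtual points. Lemma~\ref{lem:place}(a,b) turns this tree into the required derivation.
\end{proof}

\subsubsection*{Proof of Lemma~\ref{lem:closed}}

\begin{proof}
For $\bar a\in P^\M$, let $Y(\bar a)$ be the set of all $\bar b$ that satisfy (D1) and
\[ \ell(\fl{\bar b})\ge\min\bigl(\ell(\fl{\bar a}),T_k\bigr)\quad\text{for all short $\ell$ with }\ell(\fl{\bar a})\ge-K. \]
On fractions, short forms take values in $(-K,K)$. So there are only finitely many sets $Y(\bar a)$, each of the required shape, and $\bar a\in Y(\bar a)$. It remains to show $Y(\bar a)\subseteq P^\M$. By Lemma~\ref{lem:transfer}, it suffices to find a level at which all members of $Y(\bar a)$ dominate $\bar a$. Below, forms are evaluated at $\fl{\bar a}$.

Suppose that for some $j<k$ no short form has its value in $(T_j,\Phi(n,T_j)]$. Then level $T_j$ works, because $T_k\ge\Phi(n,T_j)\ge\Phi(k,T_j)$.

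Otherwise choose, for each $j<k$, a short form $\ell_j$ with its value in that interval. We show by induction on $j\le k$ that $\ell_0,\dots,\ell_{j-1}$ are linearly independent and that every short form in their span has value at most $T_j$. This is trivial for $j=0$. For $j>0$, independence follows because the value of $\ell_{j-1}$ exceeds $T_{j-1}$. Now express a short form of the span in this basis, using Cramer's rule on a nonsingular $j\times j$ minor. The denominator is a nonzero integer, and each numerator has absolute value at most $K^j$. So the value of the form is at most $jK^j\Phi(n,T_{j-1})\le T_j$.

For $j=k$ the span contains all forms. Hence level $T_k$ works, with (D3) vacuous.
\end{proof}

\subsubsection*{Proof of Lemma~\ref{lem:qe}}

\begin{proof}
We first project a single intersection of conditions with arbitrary thresholds. The cell $z$ and the fraction $r$ of the last variable can be eliminated independently. For $r$, Fourier--Motzkin elimination with the extra conditions $0\le r<1$ gives conditions on the other fractions with coefficients in $[-2A^2,2A^2]$.

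For $z$, split into cases that fix $z$ modulo $\mu$ and the other cells modulo $\mu'$. The inequalities that contain $z$ read $az\ge\ell+d$ or $a'z\le\ell'-d'$. Here $1\le a,a'\le A$, the forms $\ell,\ell'$ are in the other cells, and $d,d'$ are old thresholds. The least $z$ in the given residue class with $az\ge\ell+d$ is $(\ell+d+s)/a$ for some integer $0\le s<a\mu$. Since $a\mu$ divides $\mu'$, the number $s$ depends only on the case. So a suitable $z$ exists iff every pair of a lower and an upper bound satisfies
\[ a\ell'-a'\ell\ \ge\ a'd+ad'+a's. \]
Each threshold of the projection is therefore an old one or lies in an interval $[a'd+ad',\,a'd+ad'+A^2\mu]$. For difference inputs, both eliminations produce only the forms $0$, $\pm X_i$ and $X_i-X_j$.

For an existential quantifier, the new thresholds are at least $-2At\ge-t'$. For a universal quantifier, the complement of $X$ has thresholds at most $t+1$. Its projection has thresholds at most $t'$, and the complement of that projection has thresholds at least $1-t'$.
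\end{proof}

\subsubsection*{Auxiliary Lemma for the Proof of Theorem~\ref{thm:cover}}

\begin{lemma}\label{lem:fibre}
Let $1\le i\le q$, and let $X\subseteq\R^i$ be an $(A,\mu)$-set with thresholds at least $-t$. For all sufficiently large $H$, all $\bar p\in(B_{i-1})^{i-1}$ and all $x\in\R$, there are $x^-,x^+\in B_i$ with
\[ (\bar p,x^-)\in X\ \Longrightarrow\ (\bar p,x)\in X\ \Longrightarrow\ (\bar p,x^+)\in X. \]
\end{lemma}

\begin{proof}
With $\bar p$ fixed, the conditions on $\fr x$ compare it with multiples of $1/(A!\,E^{i-1})=2/E^i$. So $\fr x$ can be replaced by a multiple $r\in[0,1)$ of $1/E^i$ without changing their truth values. We give $x^-$ and $x^+$ this fraction and turn to $z=\fl x$.

Call the even multiples of $H_i$ of absolute value at most $(G^i-2)H_i$ \emph{centres}. An inequality that contains $z$ reads $az+jH_{i-1}+u\ge d$, with $0<|a|\le A$, $|j|\le qAG^{i-1}$ and $|u|\le qAW_{i-1}$. The number $y=-jH_{i-1}/a$ is a centre, because $E/a$ is even and $qAEG^{i-1}\le G^i-2$. So the inequality has the shape
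\[ a(z-y)\ge d',\qquad-w\le d'\le U, \]
where $w=t+qAW_{i-1}$, and where $U\ge0$ can be chosen independently of $H$ and $\bar p$. Note that $w+\mu\le W_i$. Assume $H>U+w+\mu$.

Let $y$ now be a centre nearest to $z$. If $|z-y|\le w+\mu$, take $x^-=x^+=z+r$. Otherwise assume $z>y+w+\mu$; the other side is symmetric. Choose
\[ z^-\in(y+w,\ y+w+\mu],\qquad z^+\in[y+H_i,\ y+H_i+\mu), \]
both congruent to $z$ modulo $\mu$. Then $x^\pm=z^\pm+r$ lie in $B_i$. There are three kinds of inequalities.
\begin{itemize}
\item The centre is not $y$. Then $z^-,z,z^+$ lie on the same side of it, at distance at least $H_i-\mu>U+w$. The inequality has the same truth value at all three.
\item The centre is $y$ and $a<0$. Then the left side is below $-w$ at all three points, so the inequality is false.
\item The centre is $y$ and $a>0$. Then the inequality holds at $z^+$. If it holds at $z^-$, it holds at $z\ge z^-$.
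\end{itemize}
Both implications thus hold for every condition, and hence for $X$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:cover}}

\begin{proof}
The matrix $\psi$ defines an $(A_0,K)$-set with thresholds at least $-2T_m$. For free literals this follows from Lemma~\ref{lem:closed}, since short forms stay short when variables are identified. For periodicity literals it is immediate. An inequality $c\tl\ell(\bar x)$ holds iff
\[ j\tl\ell(\fr{\bar x})\quad\text{and}\quad\ell(\fl{\bar x})\ge c-j\qquad\text{for some integer $j$ with }|j|\le K. \]
For the forward direction, take $j=\max(c-\ell(\fl{\bar x}),-K)$.

By Lemma~\ref{lem:qe}, each formula obtained by deleting leading quantifiers of $\phi$ defines an $(A,\mu)$-set with thresholds at least $-t$. Apply Lemma~\ref{lem:fibre} to these finitely many sets, from the innermost quantifier outwards. It replaces a witness by $x^+$ and a counterexample by $x^-$. This proves (C1) for all sufficiently large $H$.

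Next we show that the truth of $\phi^B$ is the same for all admissible $H$. For a short form $\ell$ we have $\ell(\fl{\bar b(H)})=JH+u$, where the integers $J$ and $u$ do not depend on $H$ and $|u|\le KW_q\le T$. For admissible $H$, this value is below $-K$ if $J<0$, equal to $u$ if $J=0$, and at least $\Phi>T$ if $J>0$. Fractions and residues modulo $K$ do not depend on $H$. So $\bar b(H')$ dominates $\bar b(H)$ at level $T$ for any admissible $H$ and $H'$, equal or not.

By Lemma~\ref{lem:transfer}, applied in both directions, corresponding facts over $\bar b(H)$ and $\bar b(H')$ have the same truth value in $\M$. So do periodicity atoms. So do the inequalities of $\phi$, since at test points $\ell(\bar x)-c$ is $JH$ plus a term that is independent of $H$ and has absolute value at most $T<H$. Hence (C1) holds for the least admissible $H$. Lemma~\ref{lem:transfer} with $\bar a=\bar b=\bar b(H)$ gives (C2).

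It remains to count. We have $T_{j+1}\le2^{(nT_j)^{O(n)}}$, so $T_m\le\exp_{m+1}(\poly(n))$. For difference inputs, $A=1$ and $\mu=K$. In general, $2A\le(2K)^{2^q}$ and $\mu\le K(A!)^q\le\exp_3(\poly(n))$. In both cases $t\le2T_m(5A^2\mu)^q$. Thus $k$, $T$ and $D$ are at most $\exp_e(\poly(n))$, while $V$, $H$ and $|C|$ are at most $\exp_{e+1}(\poly(n))$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:hammer}}

\begin{proof}
We claim that, for the predicates of $N$, the first two parts of the hammer derive exactly the facts of $\M^\sim$ over $C(n)$. They derive no others, because $\M^\sim$ is closed under the clauses and under equality of types.

Conversely, take a fact of $\M^\sim_{j+1}$ over $C(n)$. It has the type of the head of a real instance with true constraint and body in $\M^\sim_j$. As shown above, $\bar b(H)$ dominates itself. So Lemma~\ref{lem:place}(b,c) with $v=n$ moves this instance into $C(n)$, keeping its type and the truth of its constraint. Its body still lies in $\M^\sim_j$ and is derived by induction. The clause and the rule for $\op{Same}_P$ then derive the given fact.

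By Lemma~\ref{lem:transfer}, $\M^\sim$ and $\M$ agree on facts over $B_q\subseteq C(n)$. So the third part decides $\M\models\phi^B$, and (C1) applies. The set $C(n)$ has at most $\exp_e(\poly(n))$ elements, each of at most that many bits. The full grounding of the program has at most $2^{\poly(n)}|C(n)|^{O(n)}$ rules and atoms, and it can be evaluated in time polynomial in its size.
\end{proof}

\subsubsection*{Proof of Corollary~\ref{cor:more}}

\begin{proof}
(a) Turn $\bar d$ into variables and add them as arguments to all predicates, including $\op{Goal}$. For each value of $\bar d$, the new least model describes the least model of the corresponding pure clause set. So it suffices to decide the positive conjecture $\forall\bar d.\,\neg\omega\lor\op{Goal}(\bar d)\lor\phi$.

(b) Enumerate the finite HBS(GP) sets $N'$ of partial instances of clauses of $N$. The least model of $N'$ is contained in $\M$. The two are equal iff it satisfies all clauses of $N$. This is a conjecture, so Theorem~\ref{thm:hammer} decides it. For the first $N'$ that passes, compute a cover and add the instantiating values to $C$.
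\end{proof}

\subsubsection*{Auxiliary Lemma for the Proof of Theorem~\ref{thm:dichotomy}}

\begin{lemma}\label{lem:succ}
Let $\Gamma$ contain all bounds and $x<y$. Suppose that HBS($\Gamma$) clauses define the relation $x\tl\lambda y+\gamma$ on $\R^2$, for rationals $\lambda>0$ and $\gamma$. If $\lambda\ne1$ or $\gamma>0$, then satisfiability of HBS($\Gamma$) is undecidable.
\end{lemma}

\begin{proof}
If $\lambda<1$, negate all variables. The bounds and $<$ remain available, and the relation becomes $y\tl x/\lambda+\gamma/\lambda$. So assume $\lambda\ge1$. If $\lambda=1$, compose the relation with itself until $\gamma\ge2$.

For $y\in\Z$, let $f(y)$ be the largest integer $x$ with $x\tl\lambda y+\gamma$, and put $\delta(y)=f(y)-y-1$. There is an integer $y_0$ with $\delta(y)\ge0$ for all $y\ge y_0$. Let $\tau$ be the denominator of $\lambda$ and let $\kappa=(\lambda-1)\tau\ge0$. Then $\delta(y+\tau)=\delta(y)+\kappa$.

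From now on all variables are integers. The relation $p\le f(y)$ is definable by assumption. For each natural number $c$, Horn clauses over $<$ define $u+c\le v$. Take the following clauses, with one copy of the first for each integer $c\in[y_0,y_0+\tau)$:
\begin{align*}
y=c,\ u+\delta(c)\le v&\parallel{}\to\op{Far}(y,u,v),\\
y<x,\ p\le f(y)&\parallel\op{Far}(y,x,p)\to\op{Succ}(y,x),\\
v+\kappa\le w&\parallel\op{Far}(z_0,u,v),\ \textstyle\bigwedge_{i<\tau}\op{Succ}(z_i,z_{i+1})\to\op{Far}(z_\tau,u,w).
\end{align*}
Interpret $\op{Far}(y,u,v)$ as $y\ge y_0\land v-u\ge\delta(y)$, and $\op{Succ}(y,x)$ as $y\ge y_0\land x=y+1$. This satisfies all three clauses. In the second, $x+\delta(y)\le p\le f(y)$ forces $x\le y+1$. Conversely, all these facts are derivable by induction on $y$. The first or third clause gives the facts $\op{Far}(y,u,v)$, and the second with $p=f(y)$ then gives $\op{Succ}(y,y+1)$.

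So the clauses define the successor relation on the integers from $y_0$ on. With $y_0$ as zero, Horn clauses describe the reachable configurations of a two-counter machine and derive $\bot$ iff it halts. This is undecidable~\cite{minsky}.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:dichotomy}}

\begin{proof}
Case (i) is Theorem~\ref{thm:cover}. Negating all variables reduces (ii) to (i), also in the presence of periodicity atoms.

In case (iii), a finite clause set admits a rational $\theta$. Translate all variables by $-\theta/2$. Every inequality other than a bound then reads $c\tl\pm x\pm y$ with $c\ge0$. Represent each number by its absolute value and its sign, with the sign in a finite sort and with $0$ counted as positive. Split each clause according to the signs of its variables. Bounds and periodicity atoms keep their shape. For absolute values $\xi,\eta\ge0$, the other atoms become
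\[ c\tl\xi-\eta,\qquad c\tl\xi+\eta,\qquad\text{or}\qquad c\tl-\xi-\eta. \]
The first is a gap atom and the second is a dual packing atom. The third is false or says $\xi=\eta=0$. So we are in case (ii). Rewrite the conjecture in the same representation, and compute a cover. Attaching both signs to its nonnegative points and translating back gives a cover of the original input.

Now suppose that satisfiability is decidable. Bounds let us fix variables to arbitrary rationals. Take a member of $\Gamma$ with coefficients of both signs, and fix all variables except two of opposite sign. This defines a relation $x\tl\lambda y+\gamma$ with $\lambda>0$. A third variable would let us make $\gamma$ positive. By Lemma~\ref{lem:succ}, there is no third variable, $\lambda=1$, and $\gamma\le0$. So the inequality is a gap atom.

Hence, if neither (i) nor (ii) holds, $\Gamma$ contains a packing atom and a dual packing atom, each with at least two variables. Take any such pair. Fixing all but two variables in each gives $ax+bz\tl c$ and $c'\tl a'y+b'z$, with $a,b,a',b'>0$. Projecting away the real variable $z$ defines
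\[ x\ \tl\ \frac{a'b}{ab'}\,y+\frac ca-\frac{bc'}{ab'}. \]
Lemma~\ref{lem:succ} gives $a/b=a'/b'$. Exchanging the two variables of the packing atom gives $b/a=a'/b'$ as well. After scaling, $a=b=a'=b'=1$, and the lemma gives $c\le c'$. A third variable in either atom would let us violate $c\le c'$, so there is none. As this holds for every pair, (iii) holds with $\theta$ the supremum of the numbers $c$.
\end{proof}

\subsubsection*{Auxiliary Lemma for the Proof of Theorem~\ref{thm:hard}}

All arithmetic variables are now integers. Let $\op{First}$, $\op{Next}$, $\op{Last}$ be predicates with additional parameter arguments $\bar p$. They form a \emph{chain of length $c$ at $\bar c$} if, for $\bar p=\bar c$, they describe the start, the edges and the end of a path with positions $0,\dots,c$.

We use two standard constructions from the EXPTIME-hardness proof for Datalog~\cite{degv}. First, a program of size $\poly(s)$ defines a chain of length $2^s-1$ on $s$-tuples of bits. Second, given a chain of length $c$, a deterministic Turing machine, and an input of length at most $c$, a polynomial-size program defines the states and tape contents at times $0,\dots,c$. Parameters are always passed on unchanged, and we omit them from clauses.

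\begin{lemma}\label{lem:chain}
Given a chain of length $c$ at $\bar c$, suppose that at $\bar c$ the predicates $\op{Dig}_0,\op{Dig}_1$ assign exactly one digit $d_i$ to each position $i=1,\dots,c$. Let $\nu=\sum_id_i2^{c-i}$. Then a constant number of clauses over $\le$, $<$ and $0$ define a chain $\op{First}',\op{Next}',\op{Last}'$ of length $\nu+1$ at $(\bar c,\nu+1)$. Moreover, $\op{Next}'$ is nonempty at $(\bar c,p)$ iff $p\ge\nu+1$.
\end{lemma}

\begin{proof}
For $b\in\{0,1\}$, let $U_b(x,y,z,w)$ say that $x\le y$, $z\le w$ and $(y-x)+(w-z)\ge b$. Three clauses over $\le$ and $<$ define these two predicates. Add
\begin{gather*}
\op{First}(i),U_0(x,y,z,w)\to\op{Sum}(i,x,y,z,w),\\
\begin{split}
&\op{Next}(i,i'),\op{Dig}_b(i'),\op{Sum}(i,x,x',z,z'),\op{Sum}(i,x',x'',z',z''),\\
&\qquad U_b(x'',y,z'',w)\to\op{Sum}(i',x,y,z,w)\qquad(b=0,1),
\end{split}\\
x<y\parallel\op{Last}(i),\op{Sum}(i,0,x,y,p)\to\op{Next}'(p,x,y),
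\end{gather*}
together with the unit clauses $\op{First}'(p,0)$ and $\op{Last}'(p,p)$.

Let $\nu_0=0$ and $\nu_i=2\nu_{i-1}+d_i$. A pair of natural numbers has sum at least $\nu_i$ iff it splits into three pairs with sums at least $\nu_{i-1}$, $\nu_{i-1}$ and $d_i$. By induction, $\op{Sum}(i,x,y,z,w)$ says that $x\le y$, $z\le w$ and $(y-x)+(w-z)\ge\nu_i$. So $\op{Next}'(p,x,y)$ says that $0\le x<y\le p$ and $y-x\le p-\nu$. Both claims follow.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:hard}}

\begin{proof}
Theorem~\ref{thm:hammer} gives the upper bounds. For hardness, it suffices to construct in time $\poly(r)$ a chain of length at least $\exp_e(r-1)$ at some $\bar c$, together with a permitted formula $\omega(\bar p)$ whose only solution is $\bar c$. We then simulate a machine along the chain and ask the conjecture $\exists\bar p.\,\omega(\bar p)\land\op{Accept}(\bar p)$. No clause has head $\bot$, so a positive conjecture is entailed iff it holds in $\M$.

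Start with the chain of length $c_0=2^s-1$. Repeated use of Lemma~\ref{lem:chain} with all digits $1$ gives chains of length $c_j=2^{c_{j-1}}\ge\exp_{j+1}(s-1)$ at $(c_1,\dots,c_j)$.

\emph{Difference inputs.} Take $s=r$. Let $\op{Long}_j(p_1,\dots,p_j)$ say that the $j$th edge relation is nonempty; one clause defines it. By Lemma~\ref{lem:chain} and induction on $j$, the only solution of
\[ \omega=\bigwedge_{j=1}^m\Bigl(\op{Long}_j(p_1,\dots,p_j)\land\neg\op{Long}_j(p_1,\dots,p_{j-1},p_j-1)\Bigr) \]
is $(c_1,\dots,c_m)$. This proves $(m+1)$-EXPTIME-hardness, including the case $m=0$.

\emph{Positive conjectures with addition.} Let $r\ge2$, $\kappa=2^{2^r}-1$ and $c^*=\op{lcm}(1,\dots,\kappa)$. Since $\kappa\ge7$, we have $c^*\ge2^\kappa\ge\exp_3(r-1)$ by~\cite{nair}. On input $1^r$, a fixed machine writes $c^*-1$ in binary, least significant digit first, within $\kappa^{O(1)}$ steps. For a suitable $s=r+O(1)$ this is less than $c_1$. So the simulation defines these digits along the chain of length $c_1$, with blanks read as $0$. Lemma~\ref{lem:chain}, applied to the reverse of that chain, gives a chain of length $c^*$ at $(c_1,c^*)$.

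Fischer and Rabin~\cite{fischer} construct, in time $\poly(j)$, a Presburger formula $\op{Mul}_j(x,y,z)$ that holds of natural numbers iff $x<2^{2^j}$ and $xy=z$. Now $2c_1$ is the least natural number $x$ with $\neg\op{Mul}_s(x,0,0)$. Also, $c^*$ is the least $z>0$ such that every $x>0$ with $\op{Mul}_r(x,0,0)$ satisfies $\exists y.\op{Mul}_r(x,y,z)$. So a polynomial-size formula $\omega$ without free predicates defines $(c_1,c^*)$. This proves 3-EXPTIME-hardness for $m=0$.

The two constructions together give $\max(3,m+1)$-EXPTIME-hardness in general.
\end{proof}

\end{document}
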